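\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\rho_{top}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
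\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Free subgroups of monodromy kernels]{Free subgroups of topological monodromy kernels on arbitrary algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle with at least eleven independent sections on a smooth projective surface $X$. We show that the topological monodromy of $|L|$ has finite kernel exactly when $X$ is a scroll, and that the kernel contains a nonabelian free group unless $X$ is a $\bP^1$-bundle whose fibers are lines or conics. The number eleven cannot be lowered. Nothing is assumed about the image of the monodromy, the fundamental group of $X$, or the divisibility of $L$. Elements of the kernel are detected by Floer homology in the complement of a curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective surface $X$ and a very ample line bundle $L$ on it. Let $U_L=|L|\setminus\sD_L$ be the space of smooth curves in $|L|$, and let $C\in U_L$ have genus $g$. Moving $C$ around loops defines the \emph{topological monodromy representation}
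\[
\rt:\pi_1(U_L)\to\Mod(C).
\]
Its kernel measures how much of $\pi_1(U_L)$ is invisible to the mapping class group.

For plane cubics the kernel is finite, by Dolgachev--Libgober \cite{DL}. For plane quartics it was shown to be infinite by Kuno \cite{Kuno} and was computed by Harris \cite{Harris}. Salter \cite{Sal24} proved two general results. First, if $g\ge3$ and the image of $\rt$ has finite index, then the kernel is infinite. This hypothesis is known for most linear systems on toric surfaces and complete intersections, and for sufficiently ample $L$ on simply connected surfaces \cite{BS25}, but it can fail when $\pi_1(X)$ is infinite \cite{Ban}. Second, for plane curves of degree at least four the kernel is \emph{large}, meaning that it has a Zariski-dense homomorphism to a noncompact real semisimple group. In particular it contains a nonabelian free group. The proof follows Carlson--Toledo \cite{CT} in using a cyclic cover of $X$ branched along $C$, and so requires $L$ to have a root.

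Our first result needs neither finite-index monodromy nor a root. Recall that $(X,L)$ is a \emph{scroll} if $X$ is a $\bP^1$-bundle whose fibers are embedded by $L$ as lines.

\begin{maintheorem}\label{main:A}
Let $L$ be a very ample line bundle on a smooth projective surface $X$, with $h^0(L)\ge11$.
\begin{enumerate}
\item $\ker(\rt)$ is finite if and only if $(X,L)$ is a scroll.
\item $\ker(\rt)$ contains a nonabelian free group, unless $X$ is a $\bP^1$-bundle whose fibers are lines or conics.
\end{enumerate}
\end{maintheorem}

Both parts fail for plane cubics, where $h^0(L)=10$. The exception for conics is also necessary: for $\cO(2,g+1)$ on $\bP^1\times\bP^1$ with $g\ge2$, the kernel is nilpotent \cite{Sal26}.

Our second result places no restriction on $h^0(L)$. It is a global counterpart of the non-injectivity theorems for plane curve singularities of Wajnryb \cite{Waj} and Portilla Cuadrado--Salter \cite{PCS}.

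\begin{maintheorem}\label{main:B}
Let $L$ be very ample with $g\ge4$. If some curve in $|L|$ has an isolated singular point that is not of type $A_n$ or $D_n$, then $\ker(\rt)$ contains a nonabelian free group. The same conclusion holds for $L=\cO(d)$ on every smooth complete intersection surface, provided that $g\ge4$.
\end{maintheorem}

Two questions are left open. We expect Theorem~\ref{main:A} to hold for every very ample $L$ apart from $\cO(d)$ on $\bP^2$ with $d\le3$, but we do not prove this for $h^0(L)\le10$. We also do not know whether the kernel is large when $L$ has no root and $X$ is arbitrary.

The kernel elements come from the Artin group of type $E_6$. There Wajnryb found a nontrivial element acting trivially on the Milnor fiber, and Giannini \cite{Gia} found a free group of such elements. The idea of transplanting them into a linear system and detecting them on a cyclic cover is Salter's. For us a triple cover exists only over a small ball. To compensate, we read its intersection form as a graded Euler characteristic of Floer homology, as Khovanov--Seidel \cite{KS} did for the Burau representation. The Floer homology is defined globally, in $X\setminus C$, whereas the grading by $\Z/3$ is only local. The main step is to show that the differential nevertheless respects this grading when the ball is small enough.

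\para{A remark on terminology} A \emph{symplectic surface} has real dimension two, while $X$ has complex dimension two. Line bundles are written additively. We use \cite{AGZV} for singularity theory and \cite{MS} for pseudoholomorphic curves.

\para{Organization} Section~\ref{s:implant} implants an $E_6$ singularity in the linear system, and Section~\ref{s:triple} studies the local triple cover. Section~\ref{s:floer} sets up the Floer homology. Theorem~\ref{main:B} is proved in Section~\ref{s:B} and Theorem~\ref{main:A} in Section~\ref{s:A}.

\section{Implanting an $E_6$ singularity}\label{s:implant}

\subsection{Symplectic surfaces}
Let $\cS$ be the space of pairs $(\omega,\Sigma)$, where $\omega$ is a symplectic form on $X$ in the class $c_1(L)$ and $\Sigma$ is a connected embedded $\omega$-symplectic surface dual to $c_1(L)$. Paths and homotopies in $\cS$ are taken to be smooth. By Moser's theorem and symplectic isotopy extension, a family of such pairs over a disk is trivialized by a family of diffeomorphisms of $X$.

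A K\"ahler form gives a map $U_L\to\cS$, whose homotopy class does not depend on the form. Let
\[
\Gamma\le\pi_1(\cS)
\]
be the image of $\pi_1(U_L)$. The representation $\rt$ and the monodromy on $H_2(X,C)$ are both defined on $\pi_1(\cS)$.

\begin{lemma}\label{l:flat}
Let $\omega$ be a K\"ahler form on $X$, and let $O$ be a coordinate ball centered at a point $o$. There is $r>0$ with the following property. If an invertible linear map $\iota$ takes a closed ball $B\subset\C^2$ into the ball of radius $r$ about $o$, then some cohomologous K\"ahler form equals $\omega$ outside $O$ and pulls back to $c\,\omega_{std}$ on $B$. Here $c>0$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
Shrinking $O$, choose a potential $\psi$ with a strict minimum $\psi(o)=0$. Choose $\delta$ and $r$ so that $\psi>3\delta$ near $\partial O$ and $\psi<\delta$ on the ball of radius $r$. Replace $\psi$ by a regularized maximum of $\psi$ and $2\delta+c|\iota^{-1}(\cdot)|^2$, with $c$ small.
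\end{proof}

\subsection{Seeds}
We need to allow singularities that occur only in a rescaling limit.

\begin{definition}
An isolated plane curve singularity $f$ \emph{appears in} $|L|$ if the following holds. There are holomorphic coordinates $(x,y)$ centered at a point of $X$, a local trivialization of $L$, and invertible linear maps $\iota_n$, either all equal to the identity or tending to zero, such that each of $1,x,y,f$ is a uniform limit near $0$ of functions $s_n\circ\iota_n$ with $s_n\in H^0(L)$.

Such an $f$ is a \emph{seed} if it is not of type $A_n$ or $D_n$. Equivalently, its $3$-jet is the cube of a linear form, possibly zero.
\end{definition}

Every isolated singular point of a member of $|L|$ appears in $|L|$: use ratios of sections as coordinates.

Suppose that $f$ appears in $|L|$. Let $B$ be a small closed ball such that $0$ is the only critical point of $f$ in $2B$. Let $\chi$ be a cutoff function supported in the interior of $B$ and equal to $1$ on $\frac12B$. For $0<\eta'\ll\eta\ll1$, let $\cN$ be the set of holomorphic functions on $2B$ of the form
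\[
f+\varphi_0+c,\qquad \varphi_0(0)=0,\quad \sup|\varphi_0|<\eta',\quad |c|<\eta .
\]
Let $\cN^\circ\subset\cN$ consist of those with smooth zero set in $B$. For large $n$, identify $2B$ with its image under $\iota_n$. Lemma~\ref{l:flat} gives a K\"ahler form $\omega$ in $c_1(L)$ that is a multiple of $\omega_{std}$ on $B$. For $\varphi\in\cN$ and a section $s\in H^0(L)$ whose restriction to $2B$ lies in $\cN$, put
\[
\Sigma(s,\varphi)=\{s+\chi(\varphi-s)=0\}.
\]
On $B\setminus\frac12B$ this equation is $C^1$-close to $f$, and elsewhere it is holomorphic. So $\Sigma(s,\varphi)$ is a smooth symplectic surface whenever $\varphi\in\cN^\circ$ and $\{s=0\}$ has no singular point outside $B$.

\begin{lemma}\label{l:cutoff}
For large $n$, and any $s$ as above defining a smooth curve, the map $\varphi\mapsto\Sigma(s,\varphi)$ sends $\pi_1(\cN^\circ,s)$ into $\Gamma$.
\end{lemma}

\begin{proof}
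Forgetting $c$ makes $\cN\setminus\cN^\circ$ a branched cover of a ball, of degree the Milnor number $\mu$. Choose a small linear form $\ell$ such that $f+\ell$ is Morse with distinct critical values. By the Zariski--van Kampen argument, $\pi_1(\cN^\circ)$ is generated by $\mu$ meridians in the disk $\{f+\ell+c\}$. For large $n$ this disk, slightly shrunk, is approximated as well as we like by a disk $\{s_c\}$ in a Lefschetz pencil in $|L|$. The allowed sections $s$ form a connected set, so we may assume that $s$ lies in this disk.

Thus $\pi_1(\cN^\circ,s)$ is generated by loops $c(\tau)$ in $U_L$ of the following kind. The loop follows a path, circles a value $c_i$ for which the only singularity of $\{s_{c_i}=0\}$ is a node in $B$, and returns. In the family $\Sigma(s_c,s_{c'})$, the diagonal loop $c=c'=c(\tau)$ represents an element of $\Gamma$. It is homotopic to the product of the loop in which only $c'$ moves and the loop in which only $c$ moves. The latter contracts across $c_i$.
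\end{proof}

\subsection{The local model}
Put $P=y^3+x^4$ and $P_t=P+\sum t_im_i$, where the $m_i$ are $1,x,x^2,y,xy,x^2y$. Let $\BB$ be the closed unit ball, and let $\chi_0$ be a cutoff function supported in its interior and equal to $1$ on $\frac12\BB$. Let $T$ be the complement of the discriminant in a small polydisk of parameters. For $t\in T$,
\[
F_t=\Big\{P+\chi_0\sum t_im_i=0\Big\}\subset\BB
\]
is a symplectic surface of genus three with one boundary component. By Brieskorn \cite{Bri}, $A=\pi_1(T)$ is the Artin group of type $E_6$. Its standard generators $\sigma_0,\dots,\sigma_5$ are conjugate meridians, and they act on $F_t$ by Dehn twists. We number them so that $1,\dots,5$ is a chain and $0$ is adjacent to $3$. Let
\[
A_0=\ker\big(A\to\Mod(F_t,\partial F_t)\big).
\]

Suppose that $\omega$ is a K\"ahler form in $c_1(L)$, and that $\Sigma_0$ is a connected symplectic surface dual to $c_1(L)$ with one singular point $o$. Suppose also that $\Sigma_0=\{P=0\}$ in holomorphic coordinates on a ball $B'$ about $o$. Put $\iota_\eps(x,y)=(\eps^3x,\eps^4y)$ and
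\[
\Sigma_{\eps,t}=(\Sigma_0\setminus\iota_\eps\BB)\cup\iota_\eps F_t .
\]
Lemma~\ref{l:flat} gives K\"ahler forms $\omega_\eps$, depending smoothly on small $\eps>0$, that agree with $\omega$ outside balls shrinking to $o$ and satisfy $\iota_\eps^*\omega_\eps=c_\eps\omega_{std}$ on $\BB$ with $c_\eps\le1$. The maps $t\mapsto(\omega_\eps,\Sigma_{\eps,t})$ are homotopic to one another. They define a homomorphism
\[
j:A\to\pi_1(\cS),
\]
and $\rt$ is trivial on $j(A_0)$.

\begin{proposition}\label{p:implant}
If $|L|$ has a seed, then such $\omega$ and $\Sigma_0$ exist with $j(A)\le\Gamma$, for a suitable path between basepoints.
\end{proposition}

\begin{proof}
Let the seed $f$ have $3$-jet a multiple of $y^3$. Add to $f$ a small general multiple of $y^3+x^4$ and a small general quintic form. By Bertini's theorem, the result $\varphi\in\cN$ has one singular point $o$ on its zero set, and this has type $E_6$. Put $\Sigma_0=\Sigma(s,\varphi)$, and choose coordinates near $o$ in which $\varphi=P$.

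Let $d_i$ be the weight of $m_i$, where $x,y$ have weights $3,4$. Choose bounded holomorphic functions $\tilde m_i$ on $2B$ agreeing with $m_i$ to high order at $o$, and put $\varphi_{\eps,t}=\varphi+\sum\eps^{12-d_i}t_i\tilde m_i$. Then $\eps^{-12}\varphi_{\eps,t}\circ\iota_\eps\to P_t$. Let $t$ range over a compact subset of $T$ carrying generators of $A$, and take $\eps$ small. Interpolate linearly between the equations of $\Sigma_{\eps,t}$ and $\Sigma(s,\varphi_{\eps,t})$.

In $\iota_\eps\BB$ the rescaled equations are close to $P+\chi'\sum t_im_i$, with $\chi'$ a convex combination of $\chi_0$ and $1$. Outside $\iota_\eps\BB$ they are the equations of $\Sigma(s,\varphi_{\eps,ut})$ with $0\le u\le1$, and all six critical points of $\varphi_{\eps,ut}$ near $o$ lie in $\iota_\eps\BB$. So the intermediate surfaces are smooth and $\omega_\eps$-symplectic. Now interpolate from $\omega_\eps$ to $\omega$ and apply Lemma~\ref{l:cutoff}.
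\end{proof}

\section{Triple branched covers}\label{s:triple}

A \emph{thimble} for a symplectic surface $\Sigma$ is an embedded closed Lagrangian disk $D$ with $D\cap\Sigma=\partial D$.

As basepoint $t_*\in T$ we take a weighted rescaling of
\[
(y-1)^2(y+2)+(x^2-1)^2-\delta,
\]
with $\delta>0$ small, and we write $F=F_{t_*}$. The real locus has two small ovals, which bound disjoint thimbles $D,D'\subset\R^2$. Their boundaries $a,a'$ are the vanishing cycles of two nodes of one fiber. They belong to a distinguished basis, so they are independent in $H_1(F)$.

\subsection{The reflection representation}
Let $M\to\BB$ be the cyclic triple cover branched along $F$. Its interior is a Milnor fiber of $z^3=P$. So $H_2(M;\C)$ has dimension twelve, is spanned by vanishing cycles, and is the sum of two conjugate eigenspaces of the deck group. Let $H$ be one of them. The group $A$ acts on $H$, preserving the Hermitian intersection form $h$.

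The three lifts of a thimble have a common boundary. Summing them with cube roots of unity as coefficients gives a class in $H$, well defined up to a scalar, which we denote by brackets. A node of $F_t$ gives an $A_2$ singularity of the cover. Accordingly, a meridian acts on $H$ as a complex reflection of order three, whose root is the class of its thimble and has nonzero norm. This is the local computation in \cite[Proposition 6.1]{CT} and \cite[Section 4]{Sal24}. In particular $[D]$ and $[D']$ are nonzero. After rescaling $h$ we have
\[
\sigma_i(v)=v+(\lambda-1)h(v,\eta_i)\eta_i,\qquad h(\eta_i,\eta_i)=1,
\]
with $\lambda$ a primitive cube root of unity.

The span of the $\eta_i$ is invariant, so it contains the roots of all meridians. Hence the $\eta_i$ form a basis of $H$. The Artin relations now force $h(\eta_i,\eta_k)=0$ for distinct nonadjacent vertices and $|h(\eta_i,\eta_k)|^2=\frac13$ for adjacent ones. As the diagram is a tree, we may arrange $h(\eta_i,\eta_k)=1/\sqrt3$ in the latter case. The adjacency matrix has eigenvalues $2\cos(m\pi/12)$ for $m=1,4,5,7,8,11$, and none of these is $-\sqrt3$. So $h$ is nondegenerate. A nonzero invariant subspace therefore contains some $\eta_i$, and then all of them. Thus $H$ is irreducible.

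\begin{lemma}\label{l:normal}
A subgroup $N\le\GL(H)$ normalized by $A$ is either irreducible or scalar.
\end{lemma}

\begin{proof}
Let $H_1$ be an irreducible $N$-submodule. Then $H_1\cap\sigma_iH_1$ is a submodule of codimension at most one in $H_1$. If $\dim H_1\ge2$, it follows that $H_1$ is $A$-invariant, so $H_1=H$. Otherwise $H$ is a sum of weight spaces for $N$, and these are permuted by $A$. An element of order three that moves a weight space has both $\lambda$ and $\bar\lambda$ as eigenvalues. So the $\sigma_i$ preserve every weight space, and there is only one.
\end{proof}

\begin{lemma}\label{l:free}
The image of $A_0$ in $\PGL(H)$ contains a nonabelian free group.
\end{lemma}

\begin{proof}
Put $b=\sigma_3\sigma_2\sigma_4\sigma_3\sigma_1\sigma_5\sigma_2\sigma_4\sigma_3$ and $\sigma_0'=b\sigma_0b^{-1}$. The curves associated to $\sigma_0$ and $\sigma_0'$ meet once, so Wajnryb's element
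\[
W=(\sigma_0\sigma_0'\sigma_0)(\sigma_0'\sigma_0\sigma_0')^{-1}
\]
lies in $A_0$; see \cite{Waj} and \cite[Lemma 5.2]{Sal24}. Put $\xi=(\lambda-1)/\sqrt3$, so that $\xi^2=-\lambda$. Then $\sigma_i\eta_i=-\xi^2\eta_i$, and $\sigma_i\eta_k=\eta_k+\xi\eta_i$ for adjacent $i,k$. Hence
\[
b\eta_0=\eta_0+\xi^3(\eta_1+\eta_5)+(\xi^2+\xi^4)(\eta_2+\eta_4)+(\xi+\xi^3+\xi^5)\eta_3 .
\]
This gives $h(b\eta_0,\eta_0)=1+\frac23(\lambda-\bar\lambda)$, of squared modulus $\frac73$.

On the plane spanned by $\eta_0$ and $b\eta_0$, the maps $u=\lambda\sigma_0$ and $v=\lambda\sigma_0'$ have determinant $1$ and trace $-1$, and $z=\tr(uv)=-5$. By Cayley--Hamilton, $uvu-vuv=(z-1)(u-v)$. Taking determinants gives $2-\tr W=(z-1)^2(z+1)=-144$. So $W$ has infinite order in $\PGL(H)$.

If the lemma failed, the image of $A_0$ in $\GL(H)$ would be virtually solvable by the Tits alternative. The identity component of its Zariski closure would have an eigenvector, and so would be scalar by Lemma~\ref{l:normal}. Then $W$ would have finite order in $\PGL(H)$.
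\end{proof}

\subsection{Transporting a thimble}\label{ss:transport}
Call an isotopy of a curve in a symplectic surface \emph{exact} if it sweeps out zero area at all times. It is then generated by a Hamiltonian on the surface. Extend this Hamiltonian so that its differential vanishes on the symplectic normal bundle. The resulting ambient flow preserves the surface and carries thimbles along.

Let $\gamma\in A_0$. The motion of $F_t$ along $\gamma$ is generated by a Hamiltonian isotopy supported in the interior of $\BB$. It carries $D$ to a thimble for $F$ whose boundary is isotopic to $a$. There is a compactly supported symplectic vector field on $F\setminus a'$ with nonzero flux through $a$. Correcting an isotopy to $a$ by the flow of this field gives an exact isotopy to a curve disjoint from $a'$. After a further small perturbation we obtain a thimble $D_\gamma\subset\BB$ that is transverse to $D'$ and has $\partial D_\gamma\cap a'=\emptyset$. Up to a nonzero scalar, $[D_\gamma]=\gamma[D]$.

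Define $k:D_\gamma\cap D'\to\Z$, up to an additive constant, as follows. The difference $k(p)-k(q)$ is the linking number with $F$ of a loop that runs from $p$ to $q$ in the interior of $D_\gamma$ and returns in the interior of $D'$. Computing intersections in $M$, we find that $h([D_\gamma],[D'])$ is a multiple of $\sum_p\operatorname{sign}(p)\zeta^{k(p)}$, for a primitive cube root of unity $\zeta$. This proves the following.

\begin{lemma}\label{l:euler}
If the signed count of points of $D_\gamma\cap D'$ vanishes in each residue class of $k$ modulo $3$, then $h(\gamma[D],[D'])=0$.
\end{lemma}

\section{Floer homology of thimbles}\label{s:floer}

Let $(\omega,\Sigma)\in\cS$ have genus at least two. Let $D_1,D'$ be transverse thimbles with disjoint boundaries. An $\omega$-tame almost complex structure $J$ is \emph{adapted} if $\Sigma$ is $J$-holomorphic and each of the two boundary circles has a neighborhood with $J$-holomorphic coordinates $(z,w)\in\C^*\times\C$ in which
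\[
\Sigma=\{w=0\},\qquad\text{the thimble}=\{|z|=1,\ w\in\R_{\ge0}\}.
\]
Adapted structures exist. Indeed, along its boundary a thimble is tangent to the sum of the boundary direction and a line in the symplectic normal bundle of $\Sigma$, so there are smooth coordinates of this form whose complex structure is tame.

Let $CF(D_1,D')$ be the $\Z/2$-vector space on $D_1\cap D'$, graded modulo two by the sign of intersection. Its differential counts rigid $J$-holomorphic strips \emph{in $X\setminus\Sigma$} with boundary on the two thimbles. Regularity is achieved by a domain-dependent perturbation of $J$ supported near $D_1\cap D'$ \cite{FHS}. The form $\omega$ is exact on $X\setminus\Sigma$, and the open disks are exact Lagrangians. So energy bounds, transversality and gluing are as in exact Floer theory \cite{Floer,Seidel}. Only compactness needs an argument.

\begin{lemma}\label{l:compact}
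Strips of bounded energy stay in a compact subset of $X\setminus\Sigma$ and do not bubble. The same holds for continuation strips whose perturbation data are compactly supported in $X\setminus\Sigma$. Hence $CF(D_1,D')$ is a complex, and its homology is invariant under compactly supported Hamiltonian isotopies of $D_1$ in $X\setminus\Sigma$.
\end{lemma}

\begin{proof}
Extend the thimbles slightly beyond their boundaries, and take a Gromov limit of a sequence of strips in the closed manifold $X$. Its boundary lies in $D_1\cup D'$. Let $\Sigma'$ be a small smooth perturbation of $\Sigma$ that misses both thimbles and equals $\{w=-\delta\}$ near their boundaries. The total intersection number of the limit with $\Sigma'$ is zero.

A sphere bubble, or a disk bubble capped off in its thimble, has intersection number equal to its area, which is positive. A strip component $u$ is not contained in $\Sigma$, and its interior intersections with $\Sigma$ contribute positively. At a boundary intersection, $w\circ u$ is holomorphic with nonnegative real boundary values. By Schwarz reflection it has a zero of even order $2m>0$, and this contributes $m$. Thus there are no bubbles, and the limit misses $\Sigma$.
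\end{proof}

\begin{proposition}\label{p:acyclic}
Suppose that $\partial D_1$ and $\partial D'$ are independent in $H_1(\Sigma)$, and that $D_1$ is isotopic through thimbles to a thimble $D_0$ disjoint from $D'$. Then $CF(D_1,D')$ is acyclic for every adapted $J$.
\end{proposition}

\begin{proof}
Let $D_s$ be the isotopy, and put $a_s=\partial D_s$ and $a'=\partial D'$. By Stokes' theorem the isotopy $a_s$ is exact.

We first arrange that $a_s$ misses $a'$. The space $\mathcal A$ of unparametrized oriented simple closed curves isotopic to $a_1$ is contractible \cite{Gramain}. The subspace $\mathcal A'$ of curves missing $a'$ is connected, since $a_1$ is not isotopic to $a'$. Swept area defines a function $\mathcal A\to\R$. By independence, there is a symplectic vector field on $\Sigma$ that vanishes near $a'$ and has nonzero flux through $a_1$. Its flow retracts $\mathcal A$ onto the level set containing $a_1$, and preserves $\mathcal A'$. So within that level set the path $a_s$ is homotopic, relative to its endpoints, to a path in $\mathcal A'$. Extending Hamiltonians as in Section~\ref{ss:transport} lifts this homotopy to thimbles.

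The velocity of $D_s$ is given by the differential of a function on $D_s$. Since $a_s$ moves within $\Sigma$, this differential vanishes along $a_s$ in the direction symplectically normal to $\Sigma$. The function therefore extends to a Hamiltonian on $X$ whose flow preserves $\Sigma$. Multiply it by a cutoff function that equals $1$ near $a_s$, vanishes near $D'$, and has zero normal derivative along $\Sigma$. Let $\psi_s$ be the resulting flow, with $\psi_1=\mathrm{id}$. It preserves $\Sigma$ and fixes $D'$.

The thimbles $\psi_s^{-1}(D_s)$ all agree with $D_1$ near the boundary. They are thus related by a compactly supported Hamiltonian isotopy of $X\setminus\Sigma$. As $\psi_0^{-1}(D_0)$ misses $D'$, Lemma~\ref{l:compact} finishes the proof.
\end{proof}

\section{Theorem \ref{main:B}: monodromy kernel via Floer homology}\label{s:B}

The goal of this section is the following statement.

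\begin{theorem}\label{t:seed}
If $g\ge4$ and $|L|$ has a seed, then the kernel of $\Gamma\to\Mod(C)$ contains a nonabelian free group. Consequently, so does $\ker(\rt)$.
\end{theorem}

Take $\omega,\Sigma_0,B'$ from Proposition~\ref{p:implant}. The $E_6$ singularity has one branch, so $\Sigma_0$ is irreducible, of geometric genus $g-3\ge1$. Consider the $\omega$-compatible almost complex structures $J$ on $X$ that make $\Sigma_0$ holomorphic and agree with the complex structure on $B'$.

\subsection{Rational curves through the singular point}
We use the following consequence of Taubes' theorems \cite{Tau94,Tau96} and the wall-crossing formula \cite{KM}.

\begin{theorem}\label{t:taubes}
Consider a closed symplectic $4$-manifold with canonical class $K$ and any compatible $J$. Call a class \emph{effective} if it is a nonnegative integer combination of classes of closed $J$-curves. If $b^+>1$, then $K$ is effective. If $b^+=1$, $b_1=0$ and $e\cdot(e-K)\ge0$, then $e$ or $K-e$ is effective.
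\end{theorem}

\begin{lemma}\label{l:three}
For generic $J$ as above, every irreducible rational $J$-curve $R$ with $R\cap\Sigma_0\subset\{o\}$ satisfies $R\cdot L=3\operatorname{mult}_oR$.
\end{lemma}

\begin{proof}
Let $X_1$ be the blow-up of $X$ at $o$. The strict transform $\Sigma_1$ of $\Sigma_0$ is smooth, of genus $g-3$. Inductively, let $X_{i+1}$ be the blow-up of $X_i$ at the point of $\Sigma_i$ over $o$. Write $K_i$ for the canonical class and $\Sigma_i,R_i$ for the strict transforms. Since $J$ is integrable on $B'$, it lifts to each $X_i$, where it is compatible with a blow-up form.

Choose $J$ so that, on each of these countably many manifolds, all simple spheres meeting $X\setminus(\overline{B'}\cup\Sigma_0)$ are regular \cite[Chapter 3]{MS}. The curve $R$ meets this open set. The dimension formula and the adjunction inequality then give
\[
K_i\cdot R_i\le-1,\qquad R_i^2\ge-K_i\cdot R_i-2\ge-1 .
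\]

We have $R_1\cdot\Sigma_1=R\cdot L-3\operatorname{mult}_oR$. Suppose that this is positive. Then $R_1$ passes through the next center, and $R_n$ is disjoint from $\Sigma_n$ for some $n>1$. So $R_1^2\ge R_n^2+1\ge0$, and $R_1$ meets every effective class nonnegatively. On the other hand $K_n+\Sigma_n$ is the pullback of $e=K_1+\Sigma_1$, whence
\[
e\cdot R_1=K_n\cdot R_n<0 .
\]
Thus neither $K_1$ nor $e$ is effective. Nor is $K_1-e=-\Sigma_1$, which has negative area. Since $e\cdot(e-K_1)=2(g-3)-2\ge0$, Theorem~\ref{t:taubes} leaves only the case $b^+=1$ and $b_1>0$.

In that case let $\alpha$ be a nonzero holomorphic $1$-form on $X$. The class of $i\alpha\wedge\bar\alpha$ is nonzero, has square zero, and vanishes on spheres. As $b^+=1$, this forces $R^2\le0$. But $R^2>R_1^2\ge0$.
\end{proof}

\subsection{The differential preserves the grading}
Fix such a $J$, and fix $\gamma\in A_0$. Choose a structure on $\BB$ that is standard near $\partial\BB$ and adapted to $F,D_\gamma,D'$. Let $J_\eps$ be its pushforward on $\iota_\eps\BB$, extended by $J$ elsewhere. This is adapted to the thimbles $\iota_\eps D_\gamma$ and $\iota_\eps D'$ for $(\omega_\eps,\Sigma_{\eps,t_*})$. Let $CF_\eps$ be their Floer complex, with perturbations supported in $\iota_\eps\BB$. Its generators are identified with $D_\gamma\cap D'$ for every $\eps$.

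\begin{lemma}\label{l:grading}
For small $\eps$, the differential of $CF_\eps$ preserves $k$ modulo $3$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$ and strips $u_n$ joining fixed generators $p,q$ with $k(p)\not\equiv k(q)\pmod 3$. Regard $u_n$ as a map of a closed disk, and cap it off inside $\iota_{\eps_n}\BB$ to get a class $\beta_n\in H_2(X)$. Since $u_n$ misses $\Sigma_{\eps_n,t_*}$,
\begin{equation}\label{e:link}
\beta_n\cdot L=\pm(k(p)-k(q)).
\end{equation}
The area of the cap is $c_{\eps_n}$ times a constant. So the areas of the $u_n$ are bounded.

Outside balls shrinking to $o$, the $u_n$ are proper $J$-curves of bounded $\omega$-area. By Gromov compactness for currents \cite[Proposition 3.3]{Tau98}, a subsequence converges on $X\setminus\{o\}$ to a $J$-holomorphic cycle, both as currents and in the Hausdorff sense on compact sets. By the Remmert--Stein theorem the limit extends across $o$. We obtain a possibly empty sum $\Theta=\sum n_iR_i$ of closed irreducible $J$-curves, with $n_i>0$. Testing against closed forms that vanish near $o$ gives
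\begin{equation}\label{e:limit}
\beta_n\cdot L=\sum n_i\,R_i\cdot L .
\end{equation}

Each $R_i$ is rational. If not, the smooth part of the support of $\Theta$ contains two loops in $R_i\setminus\{o\}$ that cross once. Extend their dual $1$-forms to closed forms $\alpha,\alpha'$ on a thin neighborhood of $\Theta\cup\{o\}$, vanishing near $o$ and on the other components. For large $n$ the disk $u_n$ lies in this neighborhood, with its boundary near $o$. So $\int u_n^*(\alpha\wedge\alpha')=0$ by Stokes' theorem. But these integrals converge to $\pm n_i$.

In particular no $R_i$ equals $\Sigma_0$. If $R_i$ met $\Sigma_0$ at a point other than $o$, then $\Theta$ and $\Sigma_0$ would have positive local intersection number there. For large $n$ the same would hold for $u_n$, which is impossible because $\Sigma_0=\Sigma_{\eps_n,t_*}$ near that point. So Lemma~\ref{l:three} applies to every $R_i$. Now \eqref{e:link} and \eqref{e:limit} give $k(p)\equiv k(q)\pmod3$, a contradiction.
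\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{t:seed}]
Let $N=A_0\cap\ker j$, and let $\gamma\in N$. The loop $(\omega_\eps,\Sigma_{\eps,t})$ representing $\gamma$ bounds a disk in $\cS$. Trivializing the family over this disk shows that $\iota_\eps D_\gamma$ is isotopic to $\iota_\eps D$ through thimbles for the fixed pair $(\omega_\eps,\Sigma_{\eps,t_*})$. Since $F$ has one boundary component, $a$ and $a'$ remain independent in the closed surface. By Proposition~\ref{p:acyclic}, $CF_\eps$ is acyclic.

By Lemma~\ref{l:grading}, for small $\eps$ this complex is the direct sum of three subcomplexes, indexed by $k$ modulo $3$. Each has Euler characteristic zero. Lemma~\ref{l:euler} gives $h(\gamma[D],[D'])=0$.

So the orbit $N[D]$ spans a nonzero proper subspace of $H$. By Lemma~\ref{l:normal}, $N$ acts by scalars. Hence $j(A_0)\cong A_0/N$ surjects onto the image of $A_0$ in $\PGL(H)$. Free groups lift through surjections, so $j(A_0)$ contains a nonabelian free group by Lemma~\ref{l:free}. Finally, $j(A_0)$ lies in the kernel of $\Gamma\to\Mod(C)$, which is a quotient of $\ker(\rt)$.
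\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The first assertion is a case of Theorem~\ref{t:seed}. For the second, let $X\subset\bP^{c+2}$ be a complete intersection, and let $C$ have multidegree $e_0\le\dots\le e_c$. As $g\ge4$, either $e_c\ge4$, or $e_c=3$ and $e_{c-1}\ge2$, or three of the $e_i$ equal $2$. Accordingly, start from the equations
\[
y^3+x^4;\qquad z-x^2,\ \ y^3+z^2;\qquad z-x^2,\ \ z'-y^2,\ \ yz'+z^2,
\]
and set the remaining affine coordinates equal to zero. This gives polynomials $G_0,\dots,G_c$ with $\deg G_i\le e_i$ that cut out an $E_6$ singularity, where $G_c$ is the one that is singular at the origin. Choose $i$ with $e_i=d$, and if $i<c$ replace $G_c$ by $G_c+G_i$. The equations other than $G_i$ then define a scheme $X_0$ that is a smooth surface near the origin, with coordinates $x,y$. On it $G_i$ has a singularity $f$ of type $E_6$.

On a smooth complete intersection close to $X_0$, the functions $1,x,y,f$ are approximated as well as we like by sections of $L$, and the radius in Lemma~\ref{l:flat} can be taken uniform. This is all that Lemma~\ref{l:cutoff} used. So the conclusion of Theorem~\ref{t:seed} holds for such a surface.

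The group $\Gamma$ is generated by the loops in any Lefschetz pencil. Smooth complete intersections of a given multidegree, equipped with a Lefschetz pencil, form a connected family, along which the critical values move by an isotopy. So the homomorphism $\Gamma\to\Mod(C)$ is the same for all of them.
\end{proof}

\section{Theorem \ref{main:A}: linear systems with eleven sections}\label{s:A}

Throughout this section $h^0(L)\ge11$. In particular $L^2\ge9$.

\subsection{Finding a seed}

\begin{proposition}\label{p:seeds}
If $X$ is not covered by lines or conics, then $|L|$ has a seed.
\end{proposition}

For fixed coordinates and maps $\iota_n$, call the functions $\lim s_n\circ\iota_n$ \emph{limits}. They form a vector space. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If the limits include $1,x,y$, all cubic forms, and a nonzero form $q$ of degree at least four, then there is a seed.
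\end{itemize}
Indeed, if the linear form $\ell$ does not divide $q$, then $\ell^3+q$ has an isolated singularity by Euler's identity.

The other tool is differentiation of families of sections, as in \cite{EKL}; compare also the study of general triple points in \cite{CM}. Let $V_m=V_m(p)\subset H^0(L)$ be the space of sections of multiplicity at least $m$ at $p$. The derivative of a family $s_\tau\in V_m(p_\tau)$ lies in $V_{m-1}$. For an irreducible curve $R$, put
\[
W_i=H^0(L-iR)/H^0(L-(i+1)R)\subset H^0(R,L-iR),\qquad w_i=\dim W_i .
\]
Suppose that $R$ moves in a family $\{r_\tau=0\}$, and put $\nu=\dot r|_R$. The derivative of a family of sections $r_\tau^im_\tau$ lies in $H^0(L-(i-1)R)$, and its image in $W_{i-1}$ is $i\nu\, m|_R$. If $R$ is a general member of a nonconstant family, then $\nu\ne0$ and every section of $L-iR$ extends to nearby members. In that case
\begin{equation}\label{e:mono}
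\nu W_i\subset W_{i-1},\qquad w_0\ge w_1\ge\cdots,\qquad \sum w_i=h^0(L).
\end{equation}

\begin{lemma}\label{l:triple}
If $|L|$ has no seed, then $X$ is covered by a family of irreducible curves $R$ with $L-3R$ effective.
\end{lemma}

\begin{proof}
Let $p$ be general. Then $V_4\ne0$. Under homotheties the leading form of every section is a limit, so $(*)$ gives $\dim V_3/V_4\le3$. Hence $v=\dim V_4\ge h^0(L)-9\ge2$. No member of $V_4$ has an isolated singularity at $p$. By Bertini's theorem, $V_4\subset H^0(L-2R)$ for an irreducible curve $R=R_p$ through $p$. On an open set of points $p$, we may assume that $R_p$ varies holomorphically and that the dimensions of all the spaces below are constant. Suppose that $L-3R$ is not effective, so that $V_4$ injects into $W_2$.

If $p\mapsto R_p$ has rank one, then $p$ is a general point of $R$. The vanishing orders of $W_2$ at $p$ are thus $0,\dots,w_2-1$, while elements of $V_4$ vanish to order at least two. So $w_2\ge v+2$. By \eqref{e:mono}, $3v+6\le h^0(L)\le v+9$, contrary to $v\ge2$.

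If $p\mapsto R_p$ has rank two, then the sections $\nu$ span a two-dimensional space. On an integral curve, multiplying a nonzero finite-dimensional space of sections by such a space strictly increases its dimension. Differentiating $V_4$, we see that $V_3\cap H^0(L-R)$ has image of dimension at least three in $W_1$. Since $V_4$ maps to zero and $\dim V_3/V_4\le3$, it follows that $V_3\subset H^0(L-R)$. Differentiating again, $V_2$ has image of dimension at least four in $W_0$. But this image is a quotient of $V_2/V_3$, which has dimension at most three.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:seeds}]
By Lemma~\ref{l:triple}, we may take $R$ to be a general member of a one-parameter covering family with $w_3\ge1$. At a smooth point $p\in R$, choose coordinates with $R=\{y=0\}$. Rescale by $(x,y)\mapsto(\eps x,\eps^My)$, with $M$ large. Then $x^my^i$ is a limit whenever some element of $W_i$ vanishes to order exactly $m$ at $p$.

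Suppose that $w_0\ge4$, and take $p$ general. The monomials $x^my^i$ with $m<w_i$ are limits. There are at least eleven of them, they are closed under division, and they include $x^3$ and $y^3$. If they include $x^4$ or $y^4$, we get a seed of type $E_6$. Otherwise all have $m,i\le3$. Omitting $x^2y$ or $xy^2$ would then leave at most ten monomials. So both occur, as does a monomial of degree four, and $(*)$ applies.

Suppose that $w_0\le3$. Then $R$ is a plane curve of degree $e\ge3$, and $w_0=3$. Let $n\ge3$ be maximal with $W_n\ne0$, and take $0\ne\sigma\in W_n$. Then $\nu^n\sigma\in W_0$ is the equation of a line $\ell$ in the plane of $R$.

We claim that $R$ is smooth. By generic smoothness of the family, $\nu$ vanishes at any singular point of $R$. There $\nu^n\sigma$ would lie in the square of the maximal ideal. This is impossible for a nonzero linear form, because the Zariski tangent space at that point is the whole plane.

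So $R$ has $3e(e-2)$ flexes counted with multiplicity, each of multiplicity at most $e-2$. Some flex $p$ therefore lies off $\ell$. Let its tangent line have contact order $m\ge3$. The sections $\nu^{n-i}\sigma\in W_i$ do not vanish at $p$, so $1,y,\dots,y^n$ are limits, as are $x$ and $x^m$. If $n\ge4$, then $x^m+y^4$ is a seed. If $n=3$, then $h^0(L)\ge11$ forces $w_1=3$. So $\nu W_1=W_0$, the monomial $x^my$ is a limit, and $y^3+x^my$ is a seed.
\end{proof}

\subsection{Lines and conics}
Recall that the vanishing cycles are conjugate under monodromy and span the kernel of $H_1(C;\Q)\to H_1(X;\Q)$, on which the intersection form is nondegenerate. So if $2g>b_1(X)$, then for each vanishing cycle $a$ there is another, $b$, with $\langle a,b\rangle\ne0$.

\begin{lemma}\label{l:line}
Suppose that $g\ge2$, that $2g>b_1(X)$, and that $X$ contains a line $E$ with $E^2=-1$. Then $\ker(\rt)$ contains a nonabelian free group.
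\end{lemma}

\begin{proof}
The point $p=C\cap E$ lifts $\rt$ to $\Mod(C,p)$. By the Birman exact sequence we get a homomorphism $\ker(\rt)\to\pi_1(C,p)$, whose image is invariant under monodromy.

A line is cut out by hyperplanes. So a general member containing $E$ is $E\cup C'$, with $C'$ smooth and meeting $E$ transversely in two points. Let $s$ be its equation. Let $s_1,s_2$ be sections, each vanishing at one of the two nodes but not at the other. For small $\eps$ consider the loop
\[
s+\eps e^{i\theta}s_1+\eps e^{-i\theta}s_2 .
\]
The two vanishing cycles $a,a'$ bound an annulus containing $p$, and along the loop $p$ travels twice around this annulus. So the monodromy is $T_aT_{a'}^{-1}$, itself a point push along $a^{\pm1}$, composed with a push along $a^{\pm2}$.

The image therefore contains an element with homology class an odd multiple of $[a]$. It also contains one with class the same multiple of $[T_b(a)]$. These classes are independent. Two-generator subgroups of $\pi_1(C)$ are free, so the two elements generate a free group of rank two.
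\end{proof}

\begin{lemma}\label{l:conic}
If $X$ is ruled by conics and $2g>b_1(X)$, then $\ker(\rt)$ is infinite.
\end{lemma}

\begin{proof}
Let $R$ be a general fiber. By \eqref{e:mono}, $W_1\subset H^0(\bP^1,\cO(2))$ is nonzero. If some element of $W_1$ has distinct zeros, we get a member $R+C'$ with two nodes on $R$.

Otherwise $W_1$ is spanned by the image of a section $s$, and this image has a double zero $p$. All hyperplanes containing $R$ are then tangent to $X$ at $p$, so the tangent plane at $p$ is the plane of $R$. If $s$ had multiplicity at least three at $p$, then differentiating would give a hyperplane tangent at $p$ and not containing $R$. So $\{s=0\}$ has a tacnode at $p$. Within $\cN$ we deform this to two nodes, keeping the branch $R$.

In both cases the two vanishing cycles $a,a'$ bound an annulus. Together with their vanishing disks $D,D'$, this annulus forms a sphere homologous to $R$. By Lemma~\ref{l:cutoff}, $\Gamma$ contains the two meridians $\tau,\tau'$, and $\tau^{-1}\tau'$ is trivial in $\Mod(C)$. On $H_2(X,C;\Q)$ the meridian $\tau$ acts by $v\mapsto v\pm\langle\partial v,a\rangle[D]$, and similarly for $\tau'$. So $\tau^{-1}\tau'$ acts by
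\[
v\mapsto v\pm\langle\partial v,a\rangle[R].
\]
This has infinite order, since $R$ is not proportional to $C$ and we may take $\partial v=b$.
\end{proof}

\begin{lemma}\label{l:scroll}
If $(X,L)$ is a scroll, then $\pi_1(U_L)$ is finite cyclic.
\end{lemma}

\begin{proof}
As $\sD_L$ is an irreducible hypersurface, it suffices to show that $\pi_1(U_L)$ is abelian. A member is singular exactly when it contains a ruling $R$. Since $|L-R|$ is free of base points, $2R$ imposes four conditions on $|L|$. So the members containing a double ruling have codimension three. Any other member has one node on each ruling that it contains. Each node gives a smooth branch of $\sD_L$, tangent to the hyperplane of members through that node. Two distinct rulings impose four conditions, so the members containing at least two form an irreducible locus $Z$ of codimension two.

Let $R,R'$ be general, and suppose that $2R+R'$ imposes six conditions. By \eqref{e:mono} applied to $L-2R$, the divisor $2R+2R'$ imposes at least seven. So $H^0(L-R-R')$ maps onto each of $H^0(R,\cO(1))$ and $H^0(R',\cO(1))$, with image of dimension at least three in their sum. It follows that two of the nodes of a general member of $Z$ form a general pair of points of $X$. A third node would be collinear with these, because $Z$ has codimension two, and this contradicts the trisecant lemma. Hence a general plane section of $\sD_L$ is nodal. Its complement has abelian fundamental group by the Fulton--Deligne theorem \cite{Del}, and this group is $\pi_1(U_L)$ by Zariski's theorem.

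Otherwise $2R+R'$ imposes five conditions. Write $H^0(L)=H^0(Y,\mathcal E)$, with $\mathcal E$ of rank two on the base curve $Y$. For general $y\in Y$, the sections of $\mathcal E(-2y)$ lie in a line subbundle $\mathcal M\subset\mathcal E$. This is independent of $y$, since $H^0(\mathcal E(-2y-2y'))\ne0$. The space $H^0(\mathcal E(-2y))$ has codimension two in $H^0(\mathcal M)$ and four in $H^0(\mathcal E)$. So the section of the ruling given by $\mathcal E/\mathcal M$ is a line. Thus $Y=\bP^1$ and $\mathcal E=\cO(1)\oplus\cO(n)$. The zero of the first component fibers $U_L$ over $\bP^1$ with fiber $\C^*\times\C^n$, so $\pi_1(U_L)$ is cyclic.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Suppose first that $X$ is covered by lines or smooth conics $R$. Then $R^2\ge0$, and $L^2R^2\le4$ by the Hodge index theorem. So $R^2=0$, and $R$ is a fiber of a ruling $X\to Y$. If $R$ is a line, then $X$ is a scroll and Lemma~\ref{l:scroll} applies.

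If $R$ is a conic, then every singular fiber is a pair of lines of square $-1$. The class $K_X+L$ is numerically a multiple of $R$, so it has square zero. Hence
\[
2g-2=\tfrac12(L^2-K_X^2)\ge\tfrac92+4(g(Y)-1),
\]
and $g\ge2g(Y)+2$. The kernel is infinite by Lemma~\ref{l:conic}. If there is a singular fiber, it contains a nonabelian free group by Lemma~\ref{l:line}.

In all other cases there is a seed, by Proposition~\ref{p:seeds}. By Proposition~\ref{p:implant}, $C$ is isotopic to a surface with a genus three subsurface lying in a ball. So $g\ge3$ and $2g>b_1(X)$. If $g\ge4$, apply Theorem~\ref{t:seed}. If $X$ contains a line of square $-1$, apply Lemma~\ref{l:line}.

It remains to treat $g=3$, when $X$ is neither a scroll nor a conic bundle and contains no line of square $-1$. By adjunction theory \cite{BeSo}, $L'=K_X+L$ is then ample. From $L'\cdot L=4$ and $L^2\ge9$ we get $L'^2=1$ and $K_X\cdot L'=-3$. The only polarized surface of degree one and sectional genus zero is $(\bP^2,\cO(1))$ \cite{BeSo}. So $|L|$ is the system of plane quartics, whose kernel contains a nonabelian free group by \cite[Theorem B]{Sal24}.
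\end{proof}

\end{document}
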